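# POLYNOMIAL FEEDBACK OF ANY ORDER IS NOT ENOUGH FOR POLYNOMIAL SYSTEMS

Claude

*Autonomous unpublished manuscript*

**Abstract**

Algebraic design methods for polynomial control systems search for polynomial or rational controllers. This paper asks whether such a controller must exist when the system is globally stabilizable. The answer is negative. We give a cubic control-affine system with four states that is globally exponentially stabilized by an explicit analytic feedback, while every semialgebraic dynamic controller, of any order and continuous or not, leaves an unbounded solution. The answer becomes positive when the initial state of the controller can be prescribed. In that case, polynomial controllers suffice for all polynomial systems that admit a continuously differentiable, globally asymptotically and locally exponentially stabilizing feedback.

## 1. Introduction

Sum-of-squares programming has produced many procedures for the stabilization of polynomial systems: see [8,15] and the review in [13]. These procedures search over polynomial or rational controllers of bounded degree. When the search fails, one can raise the degree or add controller states. This leads to the question whether a stabilizing controller of algebraic type exists whenever a smooth one does.

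The corresponding question for Lyapunov functions has a negative answer [1], with recent refinements in [12,18]. Those results concern certificates and do not exclude any controller. For controllers, a rational control Lyapunov function yields an algebraic feedback [16], and certain discrete-time bilinear systems require rational rather than polynomial feedback [17]. The topological obstructions of [6,7] apply to all continuous feedback laws, so they cannot separate algebraic laws from smooth ones. The closest earlier result is due to Nussbaum [14]: a scalar plant with unknown input gain can be regulated by an oscillating analytic controller, but not by a rational controller of order one. That result concerns a family of plants and a fixed controller order. We know of no published result that excludes controllers of all orders for a single, known, smoothly stabilizable plant.

The present work gives such a result for a class much larger than that of rational controllers. Call a set-valued map *admissible* if it is locally bounded, has non-empty compact convex values, and has a closed semialgebraic graph. For the system

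$$\dot x=f(x,u),\qquad x\in\mathbb R^n,\ u\in\mathbb R^m \tag{1.1}$$

a *semialgebraic controller of order* $l\ge0$ is a relation

$$(u,\dot z)\in\mathcal K(x,z),\qquad z\in\mathbb R^l \tag{1.2}$$

with $\mathcal K$ admissible. This class contains polynomial controllers, rational controllers without real poles, and recurrent ReLU networks. It also contains the Filippov and Krasovskii regularizations of all locally bounded, discontinuous semialgebraic laws. Our first main result is the following.

**Theorem 1.1:** *Consider the system*

$$\begin{aligned}\dot y&=y+pu_2-qu_1\\ \dot p&=(1+p^2+q^2)u_1\\ \dot q&=(1+p^2+q^2)u_2\\ \dot\theta&=u_3\end{aligned} \tag{1.3}$$

*with state $x=(y,p,q,\theta)$ and equilibrium $x^*=(0,1,0,0)$.*

**(a)** *Let $b=1+p^2+q^2$ and $\omega=\theta-8y$. There is a constant $K>0$ such that all solutions of (1.3) with*

$$u_1=\cos\theta-p-\frac{\omega}{b}\sin\theta,\qquad u_2=\sin\theta-q+\frac{\omega}{b}\cos\theta,\qquad u_3=\omega \tag{1.4}$$

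*satisfy $|x(t)-x^*|\le K\exp(-t/2)|x(0)-x^*|$ for all $t\ge0$.*

**(b)** *For every $l\ge0$ and every semialgebraic controller (1.2) of order $l$, the closed-loop system has a $C^1$ solution $(x,z)$ that either escapes to infinity in finite time, or exists for all $t\ge0$ and satisfies $y(t)\to+\infty$.*

Part (b) does not require the controller state to converge or to remain bounded, so it also excludes semialgebraic adaptive high-gain designs. Finite escape in the plant is not the cause. Dividing $u_1,u_2$ by $b$ turns (1.3) into a forward complete rational system and leaves the class (1.2) unchanged.

System (1.3) is a relative of the nonholonomic integrator of [6]. A large $y$ can be reduced only by making $(p,q)$ oscillate many times, and the feedback (1.4) does this by using $\theta$ as a clock. A polynomial controller can contain an oscillator as well. We show, however, that the closed-loop system always has a solution along which the oscillation is absent. The proof combines a fixed point argument at infinity with the theory of Hardy fields developed in [2,3].

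As usual in global stabilization, Theorem 1.1 quantifies over all initial states of the controller. Our second main result shows that this is the only source of difficulty.

**Theorem 1.2:** *Let $f$ in (1.1) be polynomial with $f(0,0)=0$. Assume that there is $k\in C^1(\mathbb R^n;\mathbb R^m)$ with $k(0)=0$ for which the origin of $\dot x=f(x,k(x))$ is globally asymptotically stable and locally exponentially stable. Then there are an integer $l$, polynomial maps $g,h$ vanishing at the origin, and a function $\sigma\in KL$ such that every solution of*

$$\dot x=f(x,h(x,z)),\qquad \dot z=g(x,z),\qquad z(0)=0\in\mathbb R^l \tag{1.5}$$

*exists for all $t\ge0$ and satisfies $|x(t)|+|z(t)|\le\sigma(|x(0)|,t)$.*

Theorem 1.2 rests on the universal differential equation of Bournez and Pouly [5]. We use it to approximate the given feedback with an accuracy that depends on the state.

Section 2 establishes a criterion for the existence of unbounded solutions of semialgebraic differential inclusions. Theorem 1.1 is derived from it in Section 3. Section 4 contains the proof of Theorem 1.2 and an example, and Section 5 discusses the limits of the results. Three lemmas are proved in the Appendix.

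*Notation.*

* $|\cdot|$ is the Euclidean norm or the induced matrix norm, and $|\cdot|_\infty$ is the maximum norm. Gradients are row vectors, and $DY$ is the Jacobian matrix of $Y$.
* A set is semialgebraic if it is a finite Boolean combination of sets defined by real polynomial inequalities.
* $\psi(s):=s\log|s|$, with $\psi(0):=0$. The $j$-fold iterate of $\exp$ is $\exp_j$.
* $KL$ is the usual class of comparison functions. A function $G$ is radially unbounded if $G(\xi)\to+\infty$ as $|\xi|\to\infty$.
* A Hardy field is a field of germs at $+\infty$ of differentiable real functions that is closed under differentiation. It is ordered by eventual sign, and each of its elements is eventually monotone.

## 2. Unbounded Solutions of Semialgebraic Differential Inclusions

Consider the inclusion

$$\dot w\in F(w),\qquad w\in\mathbb R^N \tag{2.1}$$

under two assumptions.

**(H1)** *$F$ is admissible.*

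**(H2)** *There are $c_0\in\mathbb R$ and a bounded rational map $\beta:\mathbb R^N\to\mathbb R^d$ without real poles such that*

$$a_1+|D\beta(w)a|>0\quad\text{whenever } w_1\ge c_0 \text{ and } a\in F(w). \tag{2.2}$$

Inequality (2.2) says that $w_1$ can decrease only if the bounded quantity $\beta$ moves at least as fast.

**Theorem 2.1:** *Under (H1) and (H2), there are $T\in(0,+\infty]$ and a $C^1$ solution $w:[0,T)\to\mathbb R^N$ of (2.1) such that $w_1(t)\ge c_0$ on $[0,T)$, every component of $\beta(w(t))$ is monotone, and $|w(t)|\to\infty$ as $t\to T$.*

We need two lemmas, whose proofs are deferred to the Appendix. The first provides directions along which finitely many polynomials have prescribed logarithmic derivatives, up to a bounded error. It is in the spirit of Bergman's description of varieties in logarithmic coordinates [4].

**Lemma 2.2:** *Let $S$ be a finite set of real polynomials on $\mathbb R^M$ that contains the coordinate functions. There is $C\ge1$ such that*

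$$\mathcal D(\xi):=\{v\in\mathbb R^M:\ |\nabla P(\xi)v-\psi(P(\xi))|\le C|P(\xi)|\ \text{ for all }P\in S\}$$

*is non-empty for every $\xi\in\mathbb R^M$, and*

$$\mathcal E(\xi):=\{e\in\mathbb R^M:\ e_1=\xi_1,\ |\nabla P(\xi)e|\le C|P(\xi)|\ \text{ for all }P\in S\}$$

*is non-empty whenever $\xi_1\ge C$.*

Let $\mathcal R$ be the ring of real polynomials in the indeterminates $W^j_i$, where $1\le i\le N$ and $j\ge0$. Give it the $\mathbb R$-linear derivation defined by $\partial W_i^j=W_i^{j+1}$. Elements of $\mathcal R$ are evaluated at *jets*, that is, sequences $\xi=(\xi^0,\xi^1,\dots)$ of vectors of $\mathbb R^N$.

**Lemma 2.3:** *Assume (H1) and (H2). For every finite $S\subset\mathcal R$ there is $C_S\ge1$ with the following property. For every $R>0$ there are a jet $\xi$ and a number $\lambda>0$ such that*

$$\xi^0_1\ge c_0,\qquad |\xi^0|>R,\qquad \xi^1\in F(\xi^0), \tag{2.3}$$

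$$|(\partial P)(\xi)-\lambda\psi(P(\xi))|\le C_S\,\lambda\,|P(\xi)|\quad\text{for all }P\in S. \tag{2.4}$$

It is essential that $C_S$ does not depend on $R$.

To pass from jets to solutions we use results of Aschenbrenner, van den Dries and van der Hoeven. Let $L$ be an ordered differential field with a convex valuation ring $\mathcal O$. Write $g\prec h$ if $h\neq0$ and $g/h$ lies in the maximal ideal of $\mathcal O$. Write $g^\dagger=g'/g$. Then $L$ is a *pre-$H$-field* [2, Section 10.5] if:

**(P1)** $g>\mathcal O$ implies $g'>0$;

**(P2)** $h\in\mathcal O$ and $0\ne g\prec1$ imply $h'\prec g^\dagger$.

The derivation is *small* if $g\prec1$ implies $g'\prec1$. The *$H$-closed fields* are the pre-$H$-fields that are models of the theory $T^{\mathrm{nl}}$ of [2]. We use only the following three facts about them.

**(F1)** Every pre-$H$-field embeds, as an ordered valued differential field, into an $H$-closed field [2, Section 10.5 and Chapter 14].

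**(F2)** The theory of $H$-closed fields with small derivation is complete [2, 16.6.3]. It eliminates quantifiers in the language of ordered valued differential rings extended by inversion and by two predicates [2, Theorem 16.0.1]:

$$\Lambda(a)\iff\exists g\,(1\prec g,\ a=-g^{\dagger\dagger}),\qquad \Omega(a)\iff\exists g\,(g\ne0,\ 4g''+ag=0).$$

**(F3)** Every maximal Hardy field, with $\mathcal O$ the ring of its bounded germs, is $H$-closed with small derivation and has constant field $\mathbb R$ [3].

**Proof of Theorem 2.1:** We first construct a solution in an abstract field and then transfer it to a Hardy field.

*First Step: A solution in a pre-$H$-field*

For each finite $S\subset\mathcal R$, apply Lemma 2.3 with $R=\exp_{\#S}(C_S)$ to obtain $\xi_S$ and $\lambda_S$. Choose an ultrafilter on the set of finite subsets of $\mathcal R$ that contains $\{S:S\supseteq S_0\}$ for every finite $S_0$. Let $\mathbb R^*$ be the corresponding ultrapower of $\mathbb R$, with $\exp$, $\log$ and $\psi$ acting componentwise. Let $\xi,\lambda,C$ be the classes of $(\xi_S),(\lambda_S),(C_S)$, and define

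$$\mathcal O^*:=\{a\in\mathbb R^*:\ |a|\le\exp_j(C)\text{ for some }j\in\mathbb N\}.$$

This is a convex subring that contains $\mathbb R$ and is closed under $\exp$. Hence $g>\mathcal O^*$ implies $\log g>\mathcal O^*$. By the choice of $R$, we have $|\xi^0|>\mathcal O^*$.

Inequality (2.4) holds in $\mathbb R^*$ for every $P\in\mathcal R$, with $C$ in place of $C_S$. In particular, $P(\xi)=0$ implies $(\partial P)(\xi)=0$. Therefore $\partial$ induces a derivation on the ring $\{P(\xi):P\in\mathcal R\}$ and on its fraction field $L\subseteq\mathbb R^*$. Applying (2.4) to a numerator and a denominator gives

$$\Big|\frac{\partial g}{g}-\lambda\log|g|\Big|\le2C\lambda\quad\text{for all }g\in L\setminus\{0\}. \tag{2.5}$$

Put $\mathcal O:=\mathcal O^*\cap L$. If $g>\mathcal O$, then $\log g>2C$, and (2.5) gives $\partial g>0$. This is (P1).

Now let $h\in\mathcal O$ and $0\ne g\prec1$. By (2.5),

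$$|\partial h|/\lambda\le|\psi(h)|+2C|h|\in\mathcal O^*,\qquad |\partial g/g|/\lambda\ge\big|\log|g|\big|-2C>\mathcal O^*,$$

where we used $|\psi(h)|\le1+h^2$. This gives (P2).

Set $w=\xi^0$, $a=\xi^1$ and $\rho=1+|w|^2$. Since $\rho>\mathcal O$, the element $\phi:=1/\partial\rho$ is positive. Replace $\partial$ by the derivation $g':=\phi\,\partial g$. This preserves (P1) and (P2), and makes $\rho'=1$. The following relations now hold in $L$:

$$(w,a)\in\operatorname{graph}F,\qquad \phi>0,\qquad w'=\phi a,\qquad w_1\ge c_0,\qquad 1\prec1+|w|^2. \tag{2.6}$$

The first relation stands for a fixed quantifier-free description of the graph, with real coefficients.

*Second Step: Transfer to a Hardy field*

By (F1), $L$ embeds into an $H$-closed field $\widehat L$. Its derivation is small, because (P2) gives $g'\prec(1/\rho)^\dagger=-1/\rho\prec1$ for every $g\prec1$.

Let $\mathcal H$ be a maximal Hardy field. Solving the equations that define $\Lambda$ and $\Omega$ shows that, for a constant $a$ of $\mathcal H$, each of $\Lambda(a)$ and $\Omega(a)$ is equivalent to $a\le0$. This is a first-order statement without parameters, so by (F2) and (F3) it also holds in $\widehat L$.

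Consequently, $\widehat L$ and $\mathcal H$ induce the same structure on their common subfield $\mathbb R$ in the extended language. By quantifier elimination, they satisfy the same sentences with real parameters. Thus (2.6) has a solution $(w,a,\phi)$ in $\mathcal H$.

On some interval $[s_0,+\infty)$, these germs are represented by $C^1$ functions with

$$\frac{dw}{ds}=\phi a,\qquad a\in F(w),\qquad \phi>0,\qquad w_1\ge c_0,$$

and $|w(s)|\to\infty$ as $s\to\infty$. The components of $\beta(w)$ belong to $\mathcal H$, so they are monotone if $s_0$ is large enough. The change of time $t=\int_{s_0}^s\phi$ gives the required solution, with $T=\int_{s_0}^\infty\phi$. ◁

## 3. Proof of Theorem 1.1

The two parts of the theorem are proved in separate steps.

*First Step: The analytic feedback*

Write $\zeta=(p,q)$, $\gamma=(\cos\theta,\sin\theta)$ and $e=\zeta-\gamma$. Under (1.4) we have $\dot e=-be$. Since $b\ge1$,

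$$|e(t)|\le\exp(-t)|e(0)|. \tag{3.1}$$

Using $p\cos\theta+q\sin\theta=(b-|e|^2)/2$, we find

$$\dot y=y+\frac\omega2-\alpha\omega+e_1\sin\theta-e_2\cos\theta,\qquad \alpha:=\frac{|e|^2}{2b}.$$

Hence $X=(y,\theta)$ satisfies

$$\dot X=AX+\begin{pmatrix}\Delta\\0\end{pmatrix},\qquad A=\begin{pmatrix}-3&1/2\\-8&1\end{pmatrix},\qquad |\Delta|\le9\alpha|X|+|e|. \tag{3.2}$$

The characteristic polynomial of $A$ is $(s+1)^2$, so $|\exp(At)|\le K_0\exp(-t/2)$ for some $K_0>0$.

Let $r=|e|^2$. Then $\dot r=-2br$ and $1+r\le3b$. Therefore

$$\alpha=-\frac{\dot r}{4b^2}\le-\frac94\,\frac{\dot r}{(1+r)^2},\qquad\text{and so}\qquad\int_0^t\alpha(s)\,ds\le\frac94.$$

Variation of constants in (3.2), estimate (3.1) and the Gronwall lemma give

$$\exp(t/2)|X(t)|\le K_0\exp(81K_0/4)\big(|X(0)|+2|e(0)|\big).$$

Finally, $|\zeta-(1,0)|$ and $|e|$ differ by at most $|\gamma-(1,0)|\le|\theta|$. These estimates prove global existence and part (a).

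*Second Step: Semialgebraic controllers*

Fix a controller (1.2) and put $w=(y,p,q,\theta,z)$. Since (1.3) is affine in $u$, the closed-loop system has the form (2.1) with $F$ admissible.

Identify $\mathbb R^2$ with $\mathbb C$, write $\zeta=p+iq$, and define

$$\beta:=\frac{\zeta^2}{1+|\zeta|^2}.$$

This is a rational map without real poles, and $|\beta|<1$. For every state and input,

$$\dot\beta=2\zeta(u_1+iu_2)-\beta\,\dot b/b,\qquad\text{so that}\qquad \operatorname{Im}(\bar\beta\dot\beta)=2|\beta|(pu_2-qu_1).$$

It follows that $|\dot\beta|\ge2|pu_2-qu_1|$ when $\zeta\ne0$, and this inequality is trivial when $\zeta=0$. Consequently,

$$\dot y+|\dot\beta|\ge y. \tag{3.3}$$

Thus (H2) holds with $c_0=1$. Let $w:[0,T)\to\mathbb R^{4+l}$ be the solution provided by Theorem 2.1.

If $T<\infty$, this solution escapes in finite time. If $T=\infty$, both components of $\beta$ are monotone with values in $[-1,1]$, so $\int_0^\infty|\dot\beta|\,dt\le4$. Since $y\ge1$, integration of (3.3) gives $y(t)\ge t-3$. This proves part (b). ◁

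## 4. Controllers with a Prescribed Initial State

Following [5], but allowing arbitrary real coefficients, call $G:\mathbb R^n\to\mathbb R$ *generable* if it is a component of a $C^1$ map $Y:\mathbb R^n\to\mathbb R^l$ that satisfies

$$DY(\xi)=P(Y(\xi))\quad\text{for all }\xi\in\mathbb R^n \tag{4.1}$$

for some polynomial matrix $P$. Generable functions form a ring that contains the polynomials. Any finite number of them are components of a single map $Y$.

The main theorem of [5] reads as follows.

**(F4)** There is a polynomial vector field $p_0$ such that, for all continuous $\chi:\mathbb R\to\mathbb R$ and $\varepsilon:\mathbb R\to(0,\infty)$, the equation $y'=p_0(y)$ has a solution on $\mathbb R$ with $|y_1(s)-\chi(s)|\le\varepsilon(s)$ for all $s$.

We need the following version in several variables, which is proved in the Appendix.

**Lemma 4.1:** *For all continuous $G:\mathbb R^n\to\mathbb R$ and $\varepsilon:\mathbb R^n\to(0,\infty)$, there is a generable $\widetilde G$ with $|\widetilde G-G|<\varepsilon$ on $\mathbb R^n$.*

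**Proof of Theorem 1.2:** The assumptions provide a positive definite, radially unbounded $V\in C^1(\mathbb R^n)$ such that

$$U(x):=-\nabla V(x)f(x,k(x))>0\quad\text{for }x\ne0.$$

Moreover, near the origin, $|\nabla V(x)|$ is bounded above by a multiple of $|x|$, and $U(x)$ is bounded below by a positive multiple of $|x|^2$. This is a standard converse Lyapunov result; see (3.1)–(3.4) in [11]. In particular, $|\nabla V(x)||x|/U(x)$ and $|\nabla V(x)|^2/U(x)$ are bounded on bounded subsets of $\mathbb R^n\setminus\{0\}$.

Hence there is a continuous $\varepsilon:\mathbb R^n\to(0,1]$ such that

$$\nabla V(x)f(x,k(x)+\delta)\le-\tfrac12U(x)\quad\text{whenever }|\delta|\le\varepsilon(x)|x|.$$

Write $k(x)=G_0(x)x$, where $G_0(x)=\int_0^1Dk(sx)\,ds$. By Lemma 4.1, there is a matrix $G$ with generable entries and $|G-G_0|<\varepsilon$. Put $\tilde k(x):=G(x)x$.

Let $\ell(x)$ be a locally bounded Lipschitz constant of $\xi\mapsto f(x,\tilde k(\xi))$ on the ball $|\xi-x|\le1$. On this ball, for $x\ne0$, Young's inequality gives

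$$\nabla V(x)f(x,\tilde k(\xi))\le-\frac14U(x)+\frac{\ell(x)^2|\nabla V(x)|^2}{U(x)}|\xi-x|^2.$$

The coefficient of $|\xi-x|^2$ is bounded on bounded sets, and the left-hand side vanishes at $x=0$. Applying Lemma 4.1 to a continuous majorant, we obtain a generable $G_1\ge1$ such that

$$\nabla V(x)f(x,\tilde k(\xi))\le-\tfrac14U(x)+G_1(\xi)|\xi-x|^2\quad\text{whenever }|\xi-x|\le1. \tag{4.2}$$

Consider the controller

$$u=\tilde k(\xi),\qquad \dot\xi=f(x,u)-\Gamma\,(\xi-x),\qquad \Gamma=G_1(\xi)\big(1+|f(x,u)|^2\big),\qquad \xi(0)=0. \tag{4.3}$$

The error $e=\xi-x$ obeys $\dot e=-\Gamma e$, with $\Gamma\ge\max(1,|\dot x|)$ and $|e(0)|=|x(0)|$.

As long as $|e|>1$, we have $|\dot x|\le\Gamma\le-\frac{d}{dt}|e|$. This phase therefore lasts at most $\max(0,\log|x(0)|)$ time units, and during it $|x|\le2|x(0)|$. Afterwards $|e|\le1$, and (4.2) gives

$$\frac{d}{dt}\big(V(x)+|e|^2\big)\le-\frac14U(x)-|e|^2.$$

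Thus the solution is global, and $|x(t)|+|\xi(t)|$ is bounded by a $KL$ function of $(|x(0)|,t)$.

It remains to write (4.3) in polynomial form. Choose $Y$ satisfying (4.1) whose components include the coordinates of $\xi$, the entries of $G$, and $G_1$. Put $z=Y(\xi)-Y(0)$. Then $u$ and $\dot\xi$ are polynomials in $(x,z)$ that vanish at the origin, and

$$\dot z=P(z+Y(0))\,\dot\xi,\qquad z(0)=0.$$

This defines $h$ and $g$. By uniqueness, the solution of (1.5) is $(x(t),Y(\xi(t))-Y(0))$. The required estimate follows from the continuity of $Y$. ◁

The following example shows both main theorems at work on one controller.

**Example 4.2:** For system (1.3), let $\omega=z_3-8y$ and consider the rational controller

$$\dot z_1=-\omega z_2,\qquad \dot z_2=\omega z_1,\qquad \dot z_3=\omega,$$

$$u_1=z_1-p-\omega z_2/b,\qquad u_2=z_2-q+\omega z_1/b,\qquad u_3=-\theta.$$

If $z(0)=(1,0,0)$, then $(z_1,z_2)=(\cos z_3,\sin z_3)$ for all $t$. The first step of Section 3, with $z_3$ in place of $\theta$, shows that $x(t)\to x^*$ exponentially from every initial state of the plant.

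On the other hand, the set $z_1=z_2=p=q=0$ is invariant, and $\dot y=y$ on it. One might try to remove this set by adding correction terms, further oscillators or switching surfaces. Theorem 1.1(b) shows that no modification within the class (1.2) can succeed.

## 5. Concluding Remarks

Global exponential stabilizability of a polynomial system does not imply global stabilizability by polynomial, rational or semialgebraic feedback, whatever the order of the controller. For such systems, a design method restricted to these classes fails at every degree, regardless of the stability certificate it uses. Inequality (2.2) is a direct test for this failure: it suffices that the inequality holds for a control-affine polynomial plant and all input values. The obstruction disappears when the controller can be initialized.

Theorem 1.2 is an existence result. Its controllers have high order and real coefficients, and no robustness to errors in $z(0)$ is claimed. Theorem 1.1 does not cover hybrid controllers, or the sample-and-hold interpretation of discontinuous laws. We do not know whether it extends to controllers built with $\exp$ or $\tanh$, or whether it has a counterpart for local stabilization.

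## Appendix

**Proof of Lemma 2.2:** We may discard the zero polynomial. Let $Z\subset\mathbb P^M$ be the hypersurface formed by the hyperplane at infinity and the zeros of the members of $S$. By Hironaka's theorem [10], there are a smooth projective variety $X$ over $\mathbb R$ and a birational morphism $\pi:X\to\mathbb P^M$ that is an isomorphism off $Z$, such that $\pi^{-1}(Z)$ is a simple normal crossing divisor.

The real points of $X$ form a compact analytic manifold. It is therefore covered by finitely many closed coordinate cubes, centered at $s=0$, on each of which

$$P\circ\pi=U_P(s)\prod_{j=1}^Ms_j^{\alpha_j(P)},\qquad \alpha_j(P)\in\mathbb Z,\qquad P\in S. \tag{A.1}$$

Here $U_P$ is analytic and nowhere zero on a neighborhood of the cube. By taking the cubes small, we also ensure that $|s_j\,\partial_jU_P/U_P|\le1/2$.

Let $\xi\in\mathbb R^M\setminus Z$, and write $\xi=\pi(s)$ in one of the cubes. Since $P(\xi)$ is finite and non-zero, $s_j\ne0$ whenever $\alpha_j(P)\ne0$. For $v:=D\pi(s)\,(\psi(s_1),\dots,\psi(s_M))$, formula (A.1) gives

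$$\frac{\nabla P(\xi)v}{P(\xi)}=\log|P(\xi)|-\log|U_P(s)|+\sum_j\psi(s_j)\frac{\partial_jU_P(s)}{U_P(s)}.$$

The last two terms are bounded on the cubes. Thus $v\in\mathcal D(\xi)$ if $C$ is large enough.

Next, let $P_1$ be the first coordinate function. It is bounded, say by $C_0$, on all cubes in which no $\alpha_j(P_1)$ is negative. If $\xi_1>C_0$, then $\alpha_j(P_1)\le-1$ for some $j$. Let $\tilde e$ be the image under $D\pi(s)$ of the vector $s_j\,\partial/\partial s_j$. Then

$$\frac{\nabla P(\xi)\tilde e}{P(\xi)}=\alpha_j(P)+s_j\frac{\partial_jU_P(s)}{U_P(s)}.$$

This quantity is bounded for every $P\in S$, and it is at most $-1/2$ for $P=P_1$. Dividing $\tilde e$ by its value for $P_1$ produces an element of $\mathcal E(\xi)$, provided $C>C_0$ is large enough.

Finally, $\mathbb R^M\setminus Z$ is dense. The maps $\mathcal D$ and $\mathcal E$ have closed graphs, and they are locally bounded because $S$ contains the coordinate functions. Passing to the limit proves the lemma on $Z$ as well. ◁

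**Proof of Lemma 2.3:** Adding constants to $\beta$, we may assume that $1\le\beta_i\le B_0$ for some constant $B_0$. Write $\beta_i=A_i/B$ with polynomials $A_i,B>0$. Choose $J\ge1$ so that the members of $S$ involve only $W^0,\dots,W^J$. Enlarge $S$ to contain all these indeterminates, together with $A_i(W^0)$, $B(W^0)$ and $\rho:=1+|W^0|^2$.

Apply Lemma 2.2 with $M=N(J+1)$, taking $W^0_1$ as the first coordinate. For the moment, let $\xi=(\xi^0,\dots,\xi^J)$ and $w=\xi^0$. Other vectors of $\mathbb R^M$ are split into blocks in the same way.

If $v\in\mathcal D(\xi)$, $e\in\mathcal E(\xi)$ and $\lambda,\mu\ge0$, then $\eta:=\lambda v-\mu e$ satisfies

$$|\nabla P(\xi)\eta-\lambda\psi(P(\xi))|\le C(\lambda+\mu)|P(\xi)|,\qquad P\in S. \tag{A.2}$$

Applying this to $A_i$ and $B$ gives

$$|D\beta(w)\eta^0|\le C_1(\lambda+\mu),\qquad C_1:=dB_0(\log B_0+2C). \tag{A.3}$$

Fix $c:=\max(c_0,C,C_1+1)$ and $\kappa:=\log c+C+1$. It suffices to treat large $R$, so assume that $R\ge2c$ and $\log(1+R^2)\ge C(1+\kappa)+1$. Define the compact convex set

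$$Q:=\{w\in\mathbb R^N:\ w_1\ge c,\ |w|\le R+1\}.$$

Choose $\lambda_0>\sup\{|a|:a\in F(w),\ w\in Q\}$, and put

$$\lambda(w):=\lambda_0\max(0,|w|-R),\qquad \mu(w):=\lambda_0\kappa\max(0,2-w_1/c).$$

On $Q$ we have $\lambda\le\lambda_0$ and $\mu\le\lambda_0\kappa$. Let

$$\delta:=\xi^1-\lambda(w)v^0+\mu(w)e^0.$$

Suppose that $w\in Q$, $\xi^1\in F(w)$, $v\in\mathcal D(\xi)$ and $e\in\mathcal E(\xi)$. Then $\delta$ points into $Q$ at the boundary:

$$\begin{aligned}|w|=R+1&\ \Longrightarrow\ \nabla\rho(w)\delta\le\rho\big(|\xi^1|-\lambda_0(\log\rho-C-\kappa C)\big)<0,\\ w_1=c&\ \Longrightarrow\ \delta_1\ge-|\xi^1|-\lambda_0c(\log c+C)+\lambda_0\kappa c>0.\end{aligned} \tag{A.4}$$

We now find a point with $\delta=0$ by the projection argument that is familiar from variational inequalities [9]. Define $r_0:=R+1$, $r_1:=\lambda_0$, and

$$\bar r_j:=\max_{|s|\le r_j}\big(|\psi(s)|+C|s|\big)\quad(0\le j\le J),\qquad r_{j+1}:=\lambda_0(1+\kappa)\bar r_j\quad(1\le j<J).$$

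Consider the compact convex set of triples $(\xi,v,e)$ with $w\in Q$, $|\xi^j|_\infty\le r_j$ and $|v^j|_\infty,|e^j|_\infty\le\bar r_j$. Let $\Pi_Q$ be the Euclidean projection onto $Q$. To each triple, associate all $(\hat\xi,\hat v,\hat e)$ such that

$$\hat\xi^0=\Pi_Q(w+\delta),\qquad \hat\xi^1\in F(w),\qquad \hat\xi^{j+1}=\lambda(w)v^j-\mu(w)e^j\quad(1\le j<J),$$

$$\hat v\in\mathcal D(\xi),\qquad \hat e\in\mathcal E(\xi).$$

This correspondence maps the set into itself, because $S$ contains the coordinate functions. It has a closed graph and non-empty convex values. Kakutani's theorem gives a fixed point.

At the fixed point, $\delta$ lies in the outer normal cone of $Q$ at $w$. So $\delta$ is a non-negative combination of the outer normals of the active constraints. By (A.4), its inner product with each of these normals is negative. Hence $|\delta|^2\le0$, that is, $\delta=0$.

With $\lambda=\lambda(w)$, $\mu=\mu(w)$ and $\eta=\lambda v-\mu e$, we conclude that $\eta^j=\xi^{j+1}$ for $0\le j<J$. In particular, $\eta^0\in F(w)$. Now (2.2) and (A.3) yield

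$$0<\lambda w_1(\log w_1+C)-\mu w_1+C_1(\lambda+\mu). \tag{A.5}$$

If $\mu=0$, this forces $\lambda>0$. If $\mu>0$, then $c\le w_1<2c$ and $w_1-C_1\ge1$, so (A.5) gives

$$\mu<C_2\lambda,\qquad C_2:=2c(\log(2c)+C)+C_1.$$

In both cases $\lambda>0$ and $\mu\le C_2\lambda$. By the definition of $\lambda(w)$, it follows that $|w|>R$.

Extend $\xi$ to a jet by setting $\xi^{J+1}:=\eta^J$ and all later terms equal to zero. Then $(\partial P)(\xi)=\nabla P(\xi)\eta$ for $P\in S$. Inequality (A.2) gives (2.4) with $C_S:=C(1+C_2)$, which does not depend on $R$. ◁

**Proof of Lemma 4.1:** Let $\mathcal G$ be the set of continuous functions on $\mathbb R^n$ that can be approximated by generable functions within every positive continuous tolerance. It is a ring that contains the polynomials. A function that can be so approximated by members of $\mathcal G$ belongs to $\mathcal G$.

We first show:

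$$H\in\mathcal G\text{ radially unbounded and }\chi\in C^0(\mathbb R)\quad\Longrightarrow\quad\chi\circ H\in\mathcal G. \tag{A.6}$$

Given a tolerance $\varepsilon$, choose a generable $\widetilde H$ so close to $H$ that $|\widetilde H-H|\le1$ and $|\chi\circ\widetilde H-\chi\circ H|<\varepsilon/2$. Since $\widetilde H$ is radially unbounded, there is a positive $\varepsilon_1\in C^0(\mathbb R)$ with $\varepsilon_1\circ\widetilde H<\varepsilon/2$. Take the solution $y$ given by (F4) for $\chi$ and $\varepsilon_1$. By the chain rule, $y_1\circ\widetilde H$ is generable, and it is within $\varepsilon$ of $\chi\circ H$. This proves (A.6).

Now let $G$ and $\varepsilon$ be given. Put $\rho=1+|\xi|^2$ and $\nu=\chi_0(\rho)$, where $\chi_0$ is continuous and $\chi_0(s)\ge s+1$. Define

$$\eta(\xi):=\big(\nu,\ \nu\rho,\ \nu(\rho+\xi_1),\dots,\nu(\rho+\xi_n)\big)\in\mathbb R^{n+2}.$$

Its components are positive, radially unbounded members of $\mathcal G$. If $|\eta(\tilde\xi)-\eta(\xi)|_\infty\le1$, then

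$$|\tilde\xi_i-\xi_i|\le\frac{2+|\xi_i|}{\nu(\xi)-1}.$$

By letting $\chi_0$ grow fast enough, we therefore ensure that

$$|\eta(\tilde\xi)-\eta(\xi)|_\infty\le1\quad\Longrightarrow\quad|G(\tilde\xi)-G(\xi)|<\varepsilon(\xi). \tag{A.7}$$

For $a\in\{0,1\}$ and integers $j\ge0$, let $I_{a,j}$ be the closed interval with center $j+a/2$ and radius $1/3$. The interiors of these intervals cover $[0,\infty)$. Choose:

* continuous $\chi^0,\chi^1\ge0$ such that, on $[0,\infty)$, their sum is $1$ and $\chi^a$ vanishes outside $\bigcup_jI_{a,j}$;
* continuous non-decreasing $\sigma^0,\sigma^1\ge0$ with $\sigma^a=j$ on $I_{a,j}$;
* a polynomial $\Pi$ in $n+2$ variables, with non-negative integer coefficients, that is injective on tuples of non-negative integers. It is obtained by iterating $(s,t)\mapsto(s+t)^2+s$.

For $a\in\{0,1\}^{n+2}$, the function

$$H_a:=\Pi\big(\sigma^{a_1}(\eta_1),\dots,\sigma^{a_{n+2}}(\eta_{n+2})\big)$$

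is radially unbounded, and it belongs to $\mathcal G$ by (A.6). For each multi-index $j$ whose cell $\{\xi:\eta_i(\xi)\in I_{a_i,j_i}\text{ for all }i\}$ is non-empty, pick a point $\xi_{a,j}$ in that cell. The numbers $\Pi(j)$ are distinct integers, so there is $\Psi_a\in C^0(\mathbb R)$ with $\Psi_a(\Pi(j))=G(\xi_{a,j})$ for all these $j$.

By (A.6), the function

$$\widehat G:=\sum_{a\in\{0,1\}^{n+2}}\Psi_a(H_a)\prod_{i=1}^{n+2}\chi^{a_i}(\eta_i)$$

belongs to $\mathcal G$. At each point $\xi$, its value is a convex combination of values $G(\xi_{a,j})$ over cells that contain $\xi$. Thus (A.7) gives $|\widehat G-G|<\varepsilon$. Since $\varepsilon$ was arbitrary, $G\in\mathcal G$. ◁
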